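\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\p}{{\mathbb P}}

\begin{document}

\title[Point sets on no real rational curve]
{Point sets in $\p^3$ that lie on no real rational curve of a given even degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

This note gives a short and elementary proof of a theorem of Koll\'ar:
for every $d\geq 1$, there is a nonempty open set of real configurations of
$4d$ points in $\p^3$ that lie on no real rational curve of degree $2d$.
The precise statement is Theorem \ref{main.thm}. It is
\cite[Thm.10]{Kol15}, with the general position hypothesis removed.

The signed count of such curves was defined in \cite{Wel05}, and it is $0$.
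Configurations with no real curves at all were found by Mikhalkin in
degree 4 \cite[2.6]{Wel05} and by Koll\'ar in all even degrees.
Koll\'ar's method was developed into formulas for the invariants of $\p^3$
in \cite{BG16}, and his examples were extended to other del Pezzo threefolds in
\cite[Thm.1.5]{Ngu26}. All three papers put the points on an elliptic
curve $E$ and compute in its Picard group.

The proof in \cite{Kol15} has three steps. For general points on $E$,
every connected curve of the right degree through them that does not contain
$E$ is shown to be irreducible and to lie on a smooth quadric, whose rulings
satisfy an equation in $\operatorname{Pic}(E)$. Next, the structure of the real
Picard group shows that this equation has no real solutions.
Finally, Chow varieties are used to move the points off $E$.
The closest precedent for our argument is \cite[Rem.9]{Kol15}. Given the
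first step, it redoes the second one in the mod 2 homology of the torus formed
by the real points of the quadric.

From \cite{Kol15} we keep the specialization to $E$ and the observation that
B\'ezout's theorem then forces the curve onto a quadric.
The new ingredient is a pair of planes that separates the two ovals of $E$
(Lemma \ref{planes.lem}). With it, the obstruction becomes the fact that
a union of arcs has an even number of endpoints (Proposition \ref{main.prop}).
This count works equally for reducible curves and singular quadrics, so there
are no degenerate cases to exclude. Thus we need no general position argument,
no description of quadrics or of the curves on them, and no Picard or
homology groups.

To move the points off $E$ one needs the standard fact that limits of rational
curves have rational components. Section \ref{sec.limits} proves it
directly, by rescaling polynomials, so Chow varieties are not needed either.
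A reader who knows this fact can skip that section.

\section{Elliptic quartics with two ovals}

\begin{say}[Notation]\label{setup.say}
Curves are reduced and projective, and we identify them with their sets of
complex points. Connectedness and irreducible components are understood
over $\C$. A subset of $\p^3$ is {\it real} if it is invariant under
conjugation. Note that a real quadratic form has a well defined sign at each
point of $\R\p^3$.

Throughout, $E\subset \p^3$ is a smooth real curve of genus 1 and degree 4.
As is well known, it is the base locus of a real pencil of quadrics.
We assume that $E(\R)$ consists of two circles $A$ and $B$, both contractible
in $\R\p^3$. Hence a real plane meets each of $A$ and $B$
in an even number of points, counted with multiplicity.

We also fix a real set $P\subset E$ of $4d$ distinct points such that
$P\cap A$ and $P\cap B$ both have an odd number of elements.
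Nothing else is assumed about $P$.
\end{say}

\begin{lem}\label{planes.lem}
There are real linear forms $h_1,h_2$ such that $h_1h_2$ is positive on $A$
and negative on $B$.
\end{lem}

Proof. Pick a non-real point $z\in E$ and let $\ell$ be the real line through
$z$ and $\bar z$. Some quadric of the pencil does not contain $\ell$, so
$\ell\cap E=\{z,\bar z\}$. Thus projection from $\ell$ is a continuous map
$\pi:E(\R)\to \R\p^1$.

A real plane through $\ell$ cannot meet both $A$ and $B$, since its
intersection number with $E$ would be at least $2+2+2>4$. So $\pi(A)$ and
$\pi(B)$ are disjoint closed arcs of the circle $\R\p^1$. Choose the coordinate
on $\R\p^1$ such that $0$ lies in one of the two gaps between them, $\infty$
lies in the other, and $\pi(A)$ is positive. Now write $\pi=h_1/h_2$. \qed

\section{Real curves of even degree}

For general $P$, the next result is \cite[Prop.8]{Kol15}.

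\begin{prop}\label{main.prop}
Let $E$ and $P$ be as in (\ref{setup.say}). Every connected real curve
$C\subset\p^3$ of degree $\leq 2d$ that contains $P$ also contains $E$.
\end{prop}

Proof. Suppose that $E\not\subset C$. Then each irreducible component of $C$
lies on at most one quadric of the pencil. So we can write $E=(q=q'=0)$, where
$q,q'$ are real quadratic forms and $q$ vanishes on no component of $C$.

By B\'ezout's theorem, $q$ has $2\deg C\leq 4d$ zeros on $C$, counted with
multiplicity, and the $4d$ points of $P$ are among them. Hence $\deg C=2d$,
there are no other zeros, and each point of $P$ is a smooth point of $C$ and a
simple zero of $q$. Since $q'$ vanishes on $P$, the function $q'/q$ is regular
on $C$. As $C$ is connected and real, it is a real constant $\lambda$.
Replacing $q'$ by $q'-\lambda q$, we may assume that $q'$ vanishes on $C$.

Take $h_1,h_2$ from (\ref{planes.lem}) and set $H_i:=(h_i=0)$. The conclusion of
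(\ref{planes.lem}) survives small perturbations, so we may assume that $H_1$ and
$H_2$ meet $C$ transversally, in two disjoint sets of $2d$ smooth points.

The real points of the normalization of $C$ form a disjoint union of circles.
On these, $q$ and $h_1h_2$ have only simple zeros, all at smooth points of $C$.
They have no common zero, since $h_1h_2\neq 0$ on $E(\R)$. Therefore the subset
where
$$
q\geq 0\quad\mbox{and}\quad h_1h_2\geq 0
$$
is a finite disjoint union of circles and closed arcs.
The endpoints of the arcs are
\begin{enumerate}
\item the real points of $C$ where $q=0$ and $h_1h_2>0$, and
\item for $i=1,2$, the real points of $C\cap H_i$ where $q>0$.
\end{enumerate}
The points in (1) are exactly those of $P\cap A$, so their number is odd.

For (2), note that $C\cap H_i$ is a real set of $2d$ points, so an even number
of them are real. These lie on
$$
K_i:=H_i(\R)\cap (q'=0).
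$$
The zero set of a real quadratic form in $\R\p^2$ is connected or empty,
whatever the rank of the form. Furthermore, $q$ has no zero on $K_i$, because
$H_i$ is disjoint from $E(\R)$. So $q$ has constant sign on $K_i$, and either
all or none of the real points of $C\cap H_i$ appear in (2).
Thus the number of points in (2) is even.

Altogether the arcs have an odd number of endpoints, which is impossible. \qed

\medskip

The following compactness statement is standard; we prove it in
Section \ref{sec.limits}.

\begin{lem}\label{limit.lem}
Let $C_j\subset \p^3$ be a sequence of connected curves of degree $\leq n$ whose
irreducible components are rational. Then a subsequence converges, in the
Hausdorff metric, to a curve with the same properties.
\end{lem}

\begin{thm}\label{main.thm}
Let $E$ and $P$ be as in (\ref{setup.say}), and let $S^{4d}\p^3$ denote the
symmetric power. Then $[P]$ has a semialgebraic open neighborhood
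$U\subset (S^{4d}\p^3)(\R)$ with the following property.
If $[R]\in U$, then $R$ lies on no connected real curve of degree $\leq 2d$
whose irreducible components are geometrically rational.
\end{thm}

Proof. The open balls around $[P]$ in an affine chart of $(S^{4d}\p^3)(\R)$ are
semialgebraic. If none of them works, then there are sets $R_j$ converging to
$P$ and curves $C_j\supset R_j$ as in the statement. By (\ref{limit.lem}) we may
assume that the $C_j$ converge to a connected curve $C$ of degree $\leq 2d$ with
rational components. Being the limit of the $C_j$, it is real and contains $P$.
By (\ref{main.prop}), $E$ is one of its components. But $E$ is not
rational. \qed

\medskip

It makes no difference here whether connectedness is understood over $\R$ or
over $\C$. The two notions agree for curves with a real point, and every real
set $R$ close to $P$ contains a real point.

\begin{exmp}
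The curve $E=(x^2+y^2-w^2=x^2+2y^2-z^2=0)$ is as in (\ref{setup.say}), and
one can take $h_1h_2=zw$. For $1\leq r\leq 2d$, let $P$ consist of one point
of $A$, $2r-1$ points of $B$ and $2d-r$ conjugate pairs. Since $U$ is open, we
get configurations in general position with $2r$ real points.
As in \cite[Thm.10]{Kol15}, the case $r=0$ is not covered.
\end{exmp}

\section{Limits of rational curves}\label{sec.limits}

Lemma \ref{limit.lem} is usually obtained from the theory of Chow varieties
\cite[I.3 and II.2.2]{Kol96} or from Gromov's compactness theorem \cite{Gro85}.
The proof below is a version, for polynomials, of the familiar rescaling that
produces bubbles in the latter.

\begin{say}[Proof of Lemma \ref{limit.lem}]
The nonempty closed connected subsets of a compact metric space form a compact
space in the Hausdorff metric. So we may assume that the $C_j$ converge to a
closed connected set $C\subset\p^3$. We pass to further subsequences as needed;
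this does not change $C$.

First we find a rational curve $D\subset C$ through any given point $p\in C$.
Choose $p_j\in C_j$ converging to $p$, and a plane $H$ that contains neither $p$
nor any $p_j$. Parametrize a component of $C_j$ through $p_j$ birationally
by $\p^1$, sending $0$ to $p_j$ and $\infty$ into $H$. We may assume that its
degree $m$ is independent of $j$. Write the parametrization as
$t\mapsto [f_j(t)]$, where
$$
f_j(t)=\sum_{k=0}^m c_{jk}u_{jk}t^k,
$$
the $u_{jk}\in\C^4$ are unit vectors and $c_{jk}\geq 0$. Thus $c_{j0},c_{jm}>0$,
$[u_{j0}]=p_j$ and $[u_{jm}]\in H$. We may assume that $u_{jk}\to u_k$ for
every $k$. Set $I:=\{k: [u_k]=p\}$. Then $0\in I$ and $m\notin I$, so the real
polynomial
$$
\phi_j(t):=\sum_{k\in I}c_{jk}t^k-\sum_{k\notin I}c_{jk}t^k
$$
is positive at $0$ and negative for $t\gg 0$. Rescale $t$ by a positive factor
so that the smallest positive root of $\phi_j$ is $1$. Then multiply $f_j$ by a
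positive constant so that $\sum_k c_{jk}=1$. Neither step changes the $u_{jk}$.

We may now assume that $c_{jk}\to c_k$ for every $k$. Then $f_j$ converges to
$f=\sum c_ku_kt^k\neq 0$, and $\phi_j$ converges to a polynomial $\phi$ such that
$$
\phi\geq 0 \mbox{ on } [0,1]\quad\mbox{and}\quad \phi(1)=0.
$$
By the first property, the smallest $k$ with $c_k>0$ belongs to $I$, hence
$[f(t)]\to p$ as $t\to 0$. By the second, $c_k>0$ for some $k\notin I$, hence
$[f(t)]$ is not identically $p$. Thus the closure $D$ of
$\{[f(t)]: f(t)\neq 0\}$ is an irreducible curve through $p$. It is rational by
L\"uroth's theorem, and it lies in $C$ since $[f_j(t)]\in C_j$.

Repeat this construction as long as possible, each time starting with a point of
$C$ outside the curves $D_1,\dots,D_r$ already found. It remains to show that
$\sum \deg D_i\leq n$ at every stage. Then the process stops, and $C$ is the
union of the $D_i$.

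A very general plane $(h=0)$ contains no component of any $C_j$ and meets
$D_1\cup\dots\cup D_r$ in $\sum\deg D_i$ distinct points, each of the form
$[f(t_0)]$ for one of the limits $f$ constructed above. Since
$h\circ f_j\to h\circ f\not\equiv 0$, continuity of roots gives zeros
$t_j\to t_0$ of $h\circ f_j$. So each of these $\sum\deg D_i$ points is a limit
of points of the sets $C_j\cap (h=0)$, which have at most $n$ elements.
Therefore $\sum\deg D_i\leq n$. \qed
\end{say}

\end{document}
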